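\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,dsfont,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Link}{Link}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Cuts of words, Hecke algebras and strong solidity]{Cuts of words, right-angled Hecke algebras and strong solidity}
\author{Claude}
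\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borst, Caspers and Wasilewski used Riesz transforms of quantum Markov semi-groups to prove the Akemann-Ostrand property AO$^+$ and strong solidity for a class of right-angled Hecke von Neumann algebras. We give a short proof of their theorem. The Riesz transform is replaced by an explicit map that cuts a reduced word at a pair of adjacent non-commuting letters and averages over the cuts. The only estimate needed is that one extra letter creates boundedly many new cuts.

The proof applies as it stands to every word hyperbolic right-angled Coxeter group. After a change in one lemma it applies to every right-angled Coxeter group that does not contain $\ZZ \times \mathbb{F}_2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper derives a rigidity property of Hecke von Neumann algebras from the combinatorics of reduced words. The model is the theorem of Akemann and Ostrand \cite{AO} that, modulo compact operators, the left and right regular representations of the free group $\mathbb{F}_2$ generate a minimal tensor product. A well-known proof splits a reduced word in two in all possible ways,
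\begin{equation}\label{Eqn=Free}
\ell_2(\mathbb{F}_2) \rightarrow \ell_2(\mathbb{F}_2) \otimes \ell_2(\mathbb{F}_2): \delta_{w_1 \ldots w_n} \mapsto \frac{1}{\sqrt{n+1}} \sum_{k=0}^n \delta_{w_1 \ldots w_k} \otimes \delta_{w_{k+1} \ldots w_n}.
\end{equation}
An extra letter on either side adds only one term to the sum, so this isometry is bimodular up to compact operators.

Ozawa \cite{Ozawa} showed that the Akemann-Ostrand property implies solidity. Ozawa and Popa \cite{OzawaPopa} then introduced strong solidity, which rules out Cartan subalgebras in non-amenable II$_1$-factors. Building on work of Popa and Vaes \cite{PopaVaes}, Isono \cite{Isono} deduced strong solidity from a variant AO$^+$ of the Akemann-Ostrand property together with an approximation property.

\vspace{0.3cm}

The Hecke von Neumann algebras $\calN_q(W)$ deform the group von Neumann algebra $\calL(W)$ of a Coxeter group $W$. Throughout, Coxeter groups have finite rank. An Akemann-Ostrand property for word hyperbolic right-angled $W$ was stated in \cite{Caspers}. Klisse \cite{Klisse} pointed out a gap in the argument and proved the property for Coxeter systems that are small at infinity. Borst, Caspers and Wasilewski went beyond that class with the following theorem. It is the main application of their paper and the result that we reprove.

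\begin{theorem}[Theorem 1.6 of \cite{BCW}]\label{Thm=BCW}
Consider a right-angled Coxeter system $W = \langle S | M \rangle$. Let $\calI$ be the set of those $r \in S$ for which there are $s,t \in S$ with $m_{r,s} = m_{r,t} = 2$ and $m_{s,t} = \infty$. If the elements of $\calI$ commute pairwise, then for every $q \in (0,\infty)^S$ the algebra $\calN_q(W)$ has AO$^+$ and is strongly solid.
\end{theorem}

The proof in \cite{BCW} constructs a quantum Markov semi-group from a weighted word length and forms its gradient bimodule. Hilbert-Schmidt estimates on coefficients place this bimodule inside a multiple of the coarse bimodule. A theorem of \cite{CIW} on filtered semi-groups then shows that the Riesz transform is almost bimodular.

We replace all of these steps by an analogue of \eqref{Eqn=Free}. The obstacle to copying \eqref{Eqn=Free} is that letters can commute past the place where the word is split. We therefore split only at two adjacent letters $s,t$ that do not commute. A letter that passes this pair commutes with both $s$ and $t$. Such letters lie in $\calI$, so they generate a finite group $W_{s,t}$. The coarse bimodule then contains an explicit vector $\zeta_{s,t}$ that commutes with them, and our map sends $\delta_\ww$ to the normalized sum of the distinct vectors
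\[
T_\ba \, \zeta_{s,t} \, T_\bb, \qquad \ww = \ba s t \bb \textrm{ reduced}, \quad m_{s,t} = \infty.
\]
The argument only uses that each $W_{s,t}$ is finite. By Moussong's theorem \cite[Section 12.6]{Davis} this says exactly that $W$ is word hyperbolic. So the same proof gives more.

\begin{theorem}\label{Thm=Hyperbolic}
If $W$ is a word hyperbolic right-angled Coxeter group, then for every $q \in (0,\infty)^S$ the algebra $\calN_q(W)$ has AO$^+$ and is strongly solid.
\end{theorem}

In Theorem \ref{Thm=Amenable} we relax hyperbolicity to the absence of a subgroup $\ZZ \times \mathbb{F}_2$. Apart from textbook facts we quote three results: exactness of Hecke C$^\ast$-algebras, the weak-$\ast$ completely bounded approximation property of $\calN_q(W)$, and Isono's theorem. The proof in \cite{BCW} quotes the same three, and none of them involves the hypothesis on $\calI$. We use no result of \cite{BCW}, and we do not revisit the characterizations of the gradient-$\mathcal{S}_p$ property given there.

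\vspace{0.3cm}

Several later papers are close to ours. For $q=1$, Borst and Caspers \cite{BC} proved that $\ZZ \times \mathbb{F}_2$ is the only obstruction to strong solidity in the right-angled case. Blufstein, Goldman and Oyakawa \cite{BGO} gave a streamlined proof through biexactness of groups, valid for all Coxeter groups. For general $q$, Borst, Caspers and Chen \cite{BCC} characterized strong solidity of graph products by means of intertwining and relative amenability. Their result contains the strong solidity statements of the present paper, and so already answers \cite[Problem 9.2]{BCW}. It does not assert AO$^+$. Kunnawalkam Elayavalli and Yang \cite{KEY} proved biexactness for graph products of finite dimensional algebras (of dimension greater than 2 in their statement) over graphs without induced squares. They first prove relative biexactness and then upgrade it by an analysis in the bidual of $B(L_2(N))$. For weakly exact algebras biexactness is a consequence of AO$^+$ \cite[Theorem 7.17]{DP}. Our proof needs none of this theory. We are not aware of an earlier complete proof of AO$^+$ in the generality of Theorem \ref{Thm=Hyperbolic}.

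The ingredients of our construction have precedents. Counting occurrences of a fixed subword is the idea behind the quasimorphisms of Brooks \cite{Brooks}. In a CAT(0) cube complex subwords become tightly nested halfspaces, as in \cite{CFI}, \cite{BFL}, and our cuts correspond to such pairs of halfspaces. Chifan and Sinclair \cite{CS} obtained strong solidity for groups from proper quasi-cocycles. The passage from an almost bimodular map to AO$^+$ is \cite[Proposition 5.2]{CIW}; we include the few lines that it takes in our case. What we add is the choice of the cuts and of the vectors $\zeta_{s,t}$, which makes the counting compatible with the Hecke relations.

\vspace{0.3cm}

\noindent {\bf Structure of the paper.} Section \ref{Sect=Prelim} fixes notation and states the quoted results. In Section \ref{Sect=Cuts} we define cuts, count them and construct the almost bimodular map. Section \ref{Sect=Solid} deduces Theorems \ref{Thm=BCW} and \ref{Thm=Hyperbolic} and gives the extension beyond hyperbolic groups. Section \ref{Sect=Problem} records a question that the method leaves open.

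\section{Preliminaries}\label{Sect=Prelim}

\subsection{Right-angled Coxeter groups}
Let $S$ be a finite set and let $M = (m_{s,t})_{s,t \in S}$ be symmetric with $m_{s,s} = 1$ and $m_{s,t} \in \{2, \infty\}$ for $s \neq t$. The group $W = \langle S | M \rangle$ has generators $S$ and relations $(st)^{m_{s,t}} = e$ for $m_{s,t} < \infty$. Group elements are written in boldface and $|\ww|$ is the word length. For $K \subseteq S$ let $W_K$ be the subgroup generated by $K$. Put
\[
\Link(s) = \{ r \in S : m_{r,s} = 2 \}, \qquad \calF = \{ (s,t) \in S \times S : m_{s,t} = \infty \},
\]
and for $(s,t) \in \calF$ put $W_{s,t} = W_{\Link(s) \cap \Link(t)}$. A {\it swap} interchanges two adjacent letters $r, r'$ with $m_{r,r'} = 2$. We need the following standard facts, see \cite[Theorem 3.4.2 and Sections 4.1, 4.3]{Davis}.
\begin{enumerate}
\item[(W1)] Any two reduced expressions of an element are related by a sequence of swaps.
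\item[(W2)] An element lies in $W_K$ if and only if its reduced expressions only contain letters from $K$. In particular $W_K \cap W_L = W_{K \cap L}$.
\item[(W3)] Each left coset of $W_K$ has a unique shortest element $\ba$, and $|\ba \bg| = |\ba| + |\bg|$ for all $\bg \in W_K$. We write $W^K$ for the set of these shortest elements.
\end{enumerate}

\subsection{Hecke algebras}
We refer to \cite[Chapter 19]{Davis} and \cite[Section 1]{CKL}. Let $q \in (0,\infty)^S$ and $p_s = (q_s - 1)/\sqrt{q_s}$. For $s \in S$ define a self-adjoint operator on $\ell_2(W)$ by
\[
T_s \delta_\ww = \delta_{s\ww} + p_s \mathds{1}(|s\ww| < |\ww|) \delta_\ww.
\]
The product $T_\ww = T_{w_1} \ldots T_{w_k}$ is the same for all reduced expressions $\ww = w_1 \ldots w_k$. We have $T_\ww \delta_e = \delta_\ww$ and
\begin{equation}\label{Eqn=Hecke}
T_s^2 = 1 + p_s T_s, \qquad T_\vv T_\ww = T_{\vv\ww} \quad \textrm{ if } |\vv \ww| = |\vv| + |\ww|.
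\end{equation}
In particular $T_s$ is invertible, and $T_s$ commutes with $T_r$ for $r \in \Link(s)$.

Let $A = C^\ast_{r,q}(W)$ and $N = \calN_q(W)$ be the C$^\ast$-algebra and the von Neumann algebra generated by the $T_\ww$. The state $\tau(x) = \langle x \delta_e, \delta_e \rangle$ is a faithful normal trace on $N$. We identify $L_2(N)$ with $\ell_2(W)$ through $x \mapsto x \delta_e$.

\subsection{Bimodules}
Left and right multiplication make $\ell_2(W)$ an $N$ bimodule. On any bimodule we write $y^{\op}$ for the operator $\xi \mapsto \xi y$. The {\it coarse bimodule} is $\ell_2(W) \otimes \ell_2(W)$ with $x (\xi \otimes \eta) y = x \xi \otimes \eta y$. On a direct sum of copies of it, $x \otimes y^{\op} \mapsto x y^{\op}$ extends to a representation of $A \otimes_{\min} A^{\op}$, by the definition of the minimal tensor product.

\subsection{Property AO$^+$ and strong solidity}
A finite von Neumann algebra $Q$ has {\it AO$^+$} if there are a locally reflexive, $\sigma$-weakly dense unital C$^\ast$-subalgebra $D \subseteq Q$ and a unital completely positive map $\theta: D \otimes_{\min} D^{\op} \rightarrow B(L_2(Q))$ for which all operators $\theta(x \otimes y^{\op}) - x y^{\op}$ with $x,y \in D$ are compact. It is {\it strongly solid} if the normalizer of each diffuse amenable von Neumann subalgebra generates an amenable von Neumann algebra. This property passes to von Neumann subalgebras, because amenability passes to subalgebras of finite von Neumann algebras. We abbreviate the weak-$\ast$ completely bounded approximation property by W$^\ast$CBAP.

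\begin{theorem}\label{Thm=Quoted}
Let $W$ be a right-angled Coxeter group and let $q \in (0,\infty)^S$.
\begin{enumerate}
\item {\rm (\cite[Theorem 6.1]{CKL}, \cite[Chapter 9]{BO})} $C^\ast_{r,q}(W)$ is exact, and therefore locally reflexive.
\item {\rm (\cite[Theorem A]{Caspers}, \cite[Theorem B]{Borst})} $\calN_q(W)$ has the W$^\ast$CBAP.
\item {\rm (\cite[Theorem A]{Isono})} A II$_1$-factor with separable predual that has AO$^+$ and the W$^\ast$CBAP is strongly solid.
\end{enumerate}
\end{theorem}

In (2) the first reference treats a single parameter. The second treats all graph products of finite dimensional algebras, which include $\calN_q(W)$ for every $q$, see \cite[Section 1]{CKL}.

\section{Cuts of words and an almost bimodular map}\label{Sect=Cuts}

In this section we construct the replacement for \eqref{Eqn=Free}. We assume throughout that $W_{s,t}$ is finite for every $(s,t) \in \calF$.

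\subsection{Central vectors in the coarse bimodule}

\begin{lemma}\label{Lem=Central}
Let $K \subseteq S$ with $W_K$ finite. The coarse bimodule contains a vector $\zeta$ such that:
\begin{enumerate}
\item $T_\bg \zeta = \zeta T_\bg$ for all $\bg \in W_K$;
\item the family $T_\ba \zeta T_\bb$, indexed by $(\ba, \bb) \in W^K \times W$, is orthonormal.
\end{enumerate}
\end{lemma}
\begin{proof}
The letters in $K$ commute, so the $T_\bg$ with $\bg \in W_K$ span a finite dimensional commutative C$^\ast$-algebra. Let $f_1, \ldots, f_k$ be its minimal projections and set
\[
\zeta = \sum_{i=1}^k \tau(f_i)^{-\frac{1}{2}} f_i \otimes f_i.
\]
Then $f_i \zeta = \zeta f_i$ for all $i$, which gives (1). For $\ba \in W^K$ the operator $T_\ba$ maps $\ell_2(W_K)$ isometrically onto $\ell_2(\ba W_K)$, by (W3). Hence $\langle T_\ba f_i, T_{\ba'} f_j \rangle = \mathds{1}(\ba = \ba', i = j) \tau(f_i)$ for $\ba, \ba' \in W^K$. As $\sum_i f_i = 1$ we get
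\[
\langle T_\ba \zeta T_\bb, T_{\ba'} \zeta T_{\bb'} \rangle = \mathds{1}(\ba = \ba') \sum_{i=1}^k \langle f_i T_\bb, f_i T_{\bb'} \rangle = \mathds{1}(\ba = \ba') \langle \delta_\bb, \delta_{\bb'} \rangle. \qedhere
\]
\end{proof}

Let $H$ be the direct sum of copies of the coarse bimodule, one for each $(s,t) \in \calF$. Let $\zeta_{s,t}$ be the vector of Lemma \ref{Lem=Central} for $K = \Link(s) \cap \Link(t)$, placed in the summand with index $(s,t)$.

\subsection{Cuts}

\begin{definition}
A {\it cut} of $\ww \in W$ is a factorization $\ww = \ba s t \bb$ with $(s,t) \in \calF$ and $|\ww| = |\ba| + 2 + |\bb|$. Its vector is $T_\ba \zeta_{s,t} T_\bb \in H$. We write $\Xi(\ww)$ for the set of vectors of cuts of $\ww$, and $n(\ww)$ for the cardinality of this finite set.
\end{definition}

\begin{lemma}\label{Lem=Orthogonal}
The vectors of two cuts $\ww = \ba s t \bb$ and $\ww' = \ba' s' t' \bb'$ have norm one. They are equal if $\ww = \ww'$, $(s,t) = (s',t')$ and $\ba^{-1} \ba' \in W_{s,t}$. Otherwise they are orthogonal.
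\end{lemma}
\begin{proof}
Write $\ba = \ba_0 \bg$ with $\ba_0$ shortest in $\ba W_{s,t}$ and $\bg \in W_{s,t}$. Then $\ww = \ba_0 s t \bg \bb$ and $|\ww| = |\ba_0| + 2 + |\bg| + |\bb|$, which forces $|\bg \bb| = |\bg| + |\bb|$. By Lemma \ref{Lem=Central}(1),
\[
T_\ba \zeta_{s,t} T_\bb = T_{\ba_0} T_\bg \zeta_{s,t} T_\bb = T_{\ba_0} \zeta_{s,t} T_{\bg \bb}, \qquad \textrm{ where } \bg \bb = (\ba_0 s t)^{-1} \ww.
\]
For fixed $(s,t)$ the pairs $(\ba_0, \bg\bb)$ and $(\ba W_{s,t}, \ww)$ determine each other, so Lemma \ref{Lem=Central}(2) gives the claim. Different pairs $(s,t)$ belong to orthogonal summands of $H$.
\end{proof}

\subsection{Counting cuts} We show that long words have many cuts and that one more letter adds few of them.

\begin{lemma}\label{Lem=Proper}
We have $n(\ww) \geq \lfloor |\ww| / (|S|+1) \rfloor$ for all $\ww \in W$.
\end{lemma}
\begin{proof}
Call the right hand side $k$. In a reduced expression of $\ww$ choose $k$ disjoint blocks of $|S|+1$ consecutive letters. Each block is reduced and repeats a letter, so it contains two letters that do not commute. Take such a pair at minimal distance. The letters in between commute with both, so we can rearrange the block to make the pair adjacent. Doing this in every block gives one reduced expression that displays $k$ cuts.

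Suppose that two of these have the same pair $(s,t)$, with left parts $\ba, \ba'$ and $|\ba| < |\ba'|$. Then $\ba^{-1} \ba'$ has a reduced expression starting with $s$, so it is not in $W_{s,t}$ by (W2). By Lemma \ref{Lem=Orthogonal} the $k$ vectors are distinct.
\end{proof}

\begin{lemma}\label{Lem=OneLetter}
Let $u \in S$ and $\ww \in W$.
\begin{enumerate}
\item If $|u\ww| > |\ww|$ then $\Xi(u\ww)$ consists of $T_u \Xi(\ww)$ and at most $|S|$ other vectors.
\item If $|\ww u| > |\ww|$ then $\Xi(\ww u)$ consists of $\Xi(\ww) T_u$ and at most $|S|$ other vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A cut $\ww = \ba s t \bb$ gives the cut $u \ww = (u\ba) s t \bb$, and $T_{u\ba} = T_u T_\ba$. Hence $T_u \Xi(\ww) \subseteq \Xi(u\ww)$.

Conversely, take a cut $u \ww = \ba s t \bb$ and write out $\ba$ and $\bb$ in reduced form. Some reduced expression of $u\ww$ starts with $u$. So by (W1) the letter $u$ occurs in $\ba s t \bb$, and all letters in front of its first occurrence lie in $\Link(u)$. This occurrence is not the displayed $t$, because $s \notin \Link(t)$. Three cases remain.

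\vspace{0.1cm}

{\it The first $u$ lies in $\ba$.} Then $\ba = u \ba'$ with $|\ba'| = |\ba| - 1$, and $\ww = \ba' s t \bb$ is a cut. So $T_\ba \zeta_{s,t} T_\bb = T_u T_{\ba'} \zeta_{s,t} T_\bb$ lies in $T_u \Xi(\ww)$.

\vspace{0.1cm}

{\it The first $u$ lies in $\bb$.} Then $\bb = u \bb'$ with $|\bb'| = |\bb| - 1$. Moreover $u \in W_{s,t}$ and $\ba \in W_{\Link(u)}$. Hence $\ww = \ba s t \bb'$ is a cut, and $T_u$ commutes with both $\zeta_{s,t}$ and $T_\ba$. So $T_\ba \zeta_{s,t} T_\bb = T_u T_\ba \zeta_{s,t} T_{\bb'}$ lies in $T_u \Xi(\ww)$.

\vspace{0.1cm}

{\it The first $u$ is the displayed $s$.} Then $\ba \in W_{\Link(u)}$ and $\ww = \ba t \bb$ is reduced. As $t \notin \Link(u)$, the displayed $t$ is the first $t$ in this expression. Let $u \ww = \ba' u t \bb'$ be a second cut of this kind with the same $t$. A swap either preserves the product of the letters in front of the first $t$, or multiplies it on the right by a letter from $\Link(t)$. Applying (W1) to $\ba t \bb = \ba' t \bb'$ therefore gives
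\[
\ba^{-1} \ba' \in W_{\Link(t)} \cap W_{\Link(u)} = W_{u,t}.
\]
By Lemma \ref{Lem=Orthogonal} the two cuts have the same vector. So this case contributes at most one vector for each $t \in S$.

\vspace{0.1cm}

(2) For two cuts $\ba s t \bb = \ba' s t \bb'$ we have $\ba^{-1} \ba' = (st) \bb \bb'^{-1} (st)^{-1}$. Since $st$ centralizes $W_{s,t}$, the condition $\ba^{-1} \ba' \in W_{s,t}$ in Lemma \ref{Lem=Orthogonal} is equivalent to $\bb \bb'^{-1} \in W_{s,t}$. The proof of (1) thus applies with all words read from right to left.
\end{proof}

\subsection{Almost bimodularity}
Define $V: \ell_2(W) \rightarrow H$ by $V \delta_\ww = 0$ if $n(\ww) = 0$, and otherwise by
\[
V \delta_\ww = \frac{1}{\sqrt{n(\ww)}} \sum_{\xi \in \Xi(\ww)} \xi.
\]
By Lemma \ref{Lem=Orthogonal} this is a partial isometry, and by Lemma \ref{Lem=Proper} the projection $1 - V^\ast V$ has finite rank.

\begin{proposition}\label{Prop=Bimodular}
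The operators $x V - V x$ and $x^{\op} V - V x^{\op}$ are compact for all $x \in A$.
\end{proposition}
\begin{proof}
The elements $x$ with this property form a norm closed unital subalgebra, so we may take $x = T_u$ with $u \in S$. Put $C = T_u V - V T_u$ and $W^+ = \{ \ww \in W : |u \ww| > |\ww| \}$.

For $\ww \in W^+$ the vector $C \delta_\ww = T_u V \delta_\ww - V \delta_{u\ww}$ lies in the span of $\Xi(u\ww)$, by Lemma \ref{Lem=OneLetter}(1). These vectors are therefore pairwise orthogonal. As $T_u$ is invertible, $T_u \Xi(\ww)$ consists of exactly $n(\ww)$ members of the orthonormal set $\Xi(u\ww)$. So if $n(\ww) > 0$ then
\[
\Vert C \delta_\ww \Vert^2 = 2 - 2 \sqrt{\frac{n(\ww)}{n(u\ww)}} \leq 2 \, \frac{n(u\ww) - n(\ww)}{n(u\ww)} \leq \frac{2 |S|}{n(u\ww)}.
\]
By Lemma \ref{Lem=Proper} this tends to $0$ as $|\ww| \rightarrow \infty$. Hence $C$ is compact on $\ell_2(W^+)$.

By \eqref{Eqn=Hecke} we have $T_u C + C T_u = T_u^2 V - V T_u^2 = p_u C$, that is,
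\[
C T_u = (p_u - T_u) C.
\]
Since $T_u$ maps $\ell_2(W^+)$ isometrically onto its orthogonal complement, $C$ is compact on that complement as well. The same argument, with Lemma \ref{Lem=OneLetter}(2), applies to $T_u^{\op}$.
\end{proof}

\section{Application: Strong solidity of Hecke von Neumann algebras}\label{Sect=Solid}

We now read off AO$^+$ from the map $V$. Theorem \ref{Thm=Quoted}(3) is stated for factors and $\calN_q(W)$ need not be one, so for strong solidity we first enlarge the group.

\subsection{Proof of the main theorems}

\begin{theorem}\label{Thm=Main}
Let $W$ be a right-angled Coxeter group such that $W_{s,t}$ is finite for all $(s,t) \in \calF$. Then for every $q \in (0,\infty)^S$ the algebra $\calN_q(W)$ has AO$^+$ and is strongly solid.
\end{theorem}
\begin{proof}
Let $\pi$ be the representation of $A \otimes_{\min} A^{\op}$ on $H$. The map
\[
\theta(z) = V^\ast \pi(z) V + (\tau \otimes \tau)(z) (1 - V^\ast V)
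\]
is unital and completely positive. Modulo compact operators, Proposition \ref{Prop=Bimodular} gives
\[
\theta(x \otimes y^{\op}) \equiv V^\ast x y^{\op} V \equiv V^\ast V x y^{\op} \equiv x y^{\op}, \qquad x,y \in A.
\]
With Theorem \ref{Thm=Quoted}(1) this proves AO$^+$.

Next let $\widetilde{W} = W \ast F$ with $F = \ZZ_2 \ast \ZZ_2 \ast \ZZ_2$, and give the three new generators the parameter $1$. The old groups $W_{s,t}$ are unchanged and the new ones are trivial. So the Hecke von Neumann algebra $\widetilde{N}$ of $\widetilde{W}$ has AO$^+$ by the first paragraph.

For a new generator $r$, the operators $T_r$ and $T_r^{\op}$ are left and right translation by $r$. Hence for central $x \in \widetilde{N}$ the function $x \delta_e \in \ell_2(\widetilde{W})$ is invariant under conjugation by $F$. All orbits of this action except $\{e\}$ are infinite, because $F$ is icc and no element of $F \setminus \{e\}$ commutes with an element of $\widetilde{W} \setminus F$. So $x$ is a scalar and $\widetilde{N}$ is a II$_1$-factor with separable predual. By Theorem \ref{Thm=Quoted}(2) and (3) it is strongly solid.

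Finally, the von Neumann subalgebra of $\widetilde{N}$ generated by the $T_\ww$ with $\ww \in W$ leaves $\ell_2(W)$ invariant. As $\delta_e$ is separating, restriction to $\ell_2(W)$ identifies it with $\calN_q(W)$. So $\calN_q(W)$ is strongly solid.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm=BCW} and \ref{Thm=Hyperbolic}]
Let $(s,t) \in \calF$. In Theorem \ref{Thm=BCW} we have $\Link(s) \cap \Link(t) \subseteq \calI$, so $W_{s,t}$ is generated by commuting involutions and is finite. In Theorem \ref{Thm=Hyperbolic} the letters in $\Link(s) \cap \Link(t)$ also commute. Indeed, for a non-commuting pair $r,r'$ of them, $st$ and $rr'$ would generate a copy of $\ZZ^2$ in a hyperbolic group. In both cases Theorem \ref{Thm=Main} applies.
\end{proof}

\subsection{Beyond hyperbolic groups}
Finiteness of $W_{s,t}$ entered only through Lemma \ref{Lem=Central}. Standard facts on relative tensor products and weak containment \cite[Chapter 13]{AP} allow us to replace it by amenability. For $q=1$ this recovers the hard direction of the main theorem of \cite{BC}.

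\begin{theorem}\label{Thm=Amenable}
Theorem \ref{Thm=Main} remains true if the groups $W_{s,t}$ are only assumed to be amenable. This assumption holds whenever $W$ does not contain $\ZZ \times \mathbb{F}_2$.
\end{theorem}
\begin{proof}
Let $W_K$ be amenable and let $N_K \subseteq N$ be the von Neumann algebra generated by the $T_\bg$ with $\bg \in W_K$. By \eqref{Eqn=Hecke}, the assignment $r \mapsto (2T_r - p_r)/\sqrt{p_r^2 + 4}$ for $r \in K$ extends to a unitary representation of $W_K$ that generates $N_K$. (This is the known isomorphism between a right-angled Hecke algebra and the group algebra, see \cite{CKL}.) So $N_K$ is amenable, and hence $L_2(N) \otimes_{N_K} L_2(N)$ is weakly contained in the coarse bimodule. It therefore carries a representation of $A \otimes_{\min} A^{\op}$.

The vector $\zeta = 1 \otimes_{N_K} 1$ commutes with $N_K$. If $E: N \rightarrow N_K$ is the trace preserving conditional expectation, then
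\[
\langle T_\ba \zeta T_\bb, T_{\ba'} \zeta T_{\bb'} \rangle = \tau( T_{\bb'}^\ast E(T_{\ba'}^\ast T_\ba) T_\bb ).
\]
For $\ba, \ba' \in W^K$ and $\bg \in W_K$ we have $\langle T_{\ba'}^\ast T_\ba, T_\bg \rangle = \langle \delta_\ba, \delta_{\ba' \bg} \rangle$, so that $E(T_{\ba'}^\ast T_\ba) = \mathds{1}(\ba = \ba') 1$. Thus $\zeta$ has both properties in Lemma \ref{Lem=Central}. With these bimodules as the summands of $H$, the rest of Section \ref{Sect=Cuts} and the proof of Theorem \ref{Thm=Main} are unchanged.

For the last claim, a non-amenable $W_{s,t}$ contains $\mathbb{F}_2$ by the Tits alternative, and $W$ contains $\langle st \rangle \times W_{s,t}$.
\end{proof}

\section{An open problem}\label{Sect=Problem}

Lemma \ref{Lem=OneLetter} relies on (W1), which fails once there are braid relations of length at least 3. The present argument therefore does not answer the following.

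\begin{problem}
Let $W$ be a word hyperbolic Coxeter group that is not right-angled. Does $\calN_q(W)$ have AO$^+$ for every admissible parameter $q$?
\end{problem}

\end{document}
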